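\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\bC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\I{\mathcal{I}}
\def\wt{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{The Wahl map of singular curves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28, 14H10; Secondary 14H51}
\keywords{K3 surface, Wahl map, singular curve, extension of morphisms.}

\begin{abstract}
Let $(S,H)$ be a primitively polarized K3 surface of genus $p$ which is general or has Picard number one, and let $\Gamma\in|H|$ be any curve of geometric genus $g\ge 70\sqrt p$. We show that the Wahl map of the normalization of $\Gamma$ is surjective if and only if $\Gamma$ is singular. The singularities are arbitrary, and the order of magnitude of the bound is the best possible.
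\end{abstract}
\maketitle

\section*{Introduction}

If a nonsingular curve $C$ of genus $g\ge2$ lies on a K3 surface, then its Wahl map
\[
\Phi_K:\bigwedge^2H^0(C,\omega_C)\longrightarrow H^0(C,\omega_C^3)
\]
is not surjective \cite{W87,BM87}, whereas it is surjective for a general curve of genus $10$ or $\ge 12$ \cite{CHM88}. This paper is about what becomes of this obstruction when $C$ is only the normalization of a curve on a K3 surface. Gaussian maps twisted by the points over the singularities have been shown to remain non-surjective in various situations \cite{H13,K15,FS19}. For $\Phi_K$ itself the closest result is due to Sernesi \cite{S18}: it is surjective for the normalization of a hyperplane section with exactly one node of a general K3 surface, if $g=40,42$ or $g\ge44$. For a general such curve the case $g=10$ follows from \cite{FKPS08}. In \cite{S18} the question is raised for other singular curves, in particular for those with a point worse than a node.

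We answer it for all singular curves at once, in a range of genera which is optimal up to a constant. Let $(S,H)$ be a polarized K3 surface of genus $p$, so that $H^2=2p-2$, and consider the condition
\begin{equation}\tag{$*$}
H\cdot R\ge H^2\quad\text{for every curve }R\subset S.
\end{equation}
It holds if $\Pic(S)=\bZ H$. It also holds on a dense Zariski open subset of the moduli space of primitively polarized K3 surfaces, because by the Hodge index theorem it excludes only finitely many Noether--Lefschetz divisors. It implies that all members of $|H|$ are integral.

\begin{thm}\label{T:main}
Let $(S,H)$ be a polarized K3 surface of genus $p$ satisfying $(*)$. Let $\Gamma\in|H|$ be any curve whose normalization $C$ has genus
\[
g\ge 70\sqrt p .
\]
Then the Wahl map of $C$ is surjective if and only if $\Gamma$ is singular.
\end{thm}

There is no hypothesis on the number, the type or the position of the singular points, and their total $\delta$-invariant can be as large as $p-70\sqrt p$. In this range, then, the normalization of a singular member of $|H|$ is never a limit in $\mathcal M_g$ of nonsingular curves on K3 surfaces.

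The order $\sqrt p$ cannot be lowered. By a theorem of Ciliberto and Knutsen \cite{CK14}, the conclusion fails on a general $(S,H)$ for every $g$ with $2\le g\le 2\sqrt p-1$ (Proposition \ref{P:sharp}). We have not tried to optimize the constant $70$. It makes Theorem \ref{T:main} empty for $p<4900$, so the result of \cite{S18} is recovered only in large genus. Theorem \ref{T:general} extends the statement to curves in other linear systems.

Below the threshold one can still ask about general nodal curves. A degeneration gives the following, where the number of nodes is unrestricted.

\begin{thm}\label{T:nodal}
Let $g=40,42$ or $g\ge44$, and let $\delta\ge1$. With at most finitely many exceptions $(g,\delta)$, all having $g<14700$, a general primitively polarized K3 surface $(S,H)$ of genus $g+\delta$ contains a $\delta$-nodal curve in $|H|$ whose normalization has surjective Wahl map.
\end{thm}

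Let us describe the proof of Theorem \ref{T:main}. In \cite{S18}, as in \cite{CLM00} for plane curves and \cite{G26} for Hirzebruch surfaces, $\Phi_K$ is compared with a Gaussian map on the blown-up surface. This needs positivity which is lost when the singularities are many or complicated. We argue by contradiction instead. If $\Phi_K$ is not surjective, the theorem of Wahl and Arbarello--Bruno--Sernesi \cite{W97,ABS17} embeds $C$ in a surface $Y$ with normal bundle $\omega_C$. The main step (Proposition \ref{P:ext}) shows that the map $C\to S$ extends to a rational map $Y\dashrightarrow S$. Condition $(*)$ then forces this map to be an isomorphism, so that $\Gamma$ is nonsingular.

Extension theorems for maps to $\bP^1$ are due to Serrano \cite{Se87} (see also \cite{P95}). They require the degree of the map to be small compared with $C^2$, and here $H\cdot\Gamma=2p-2$ can be far larger than $C^2=2g-2$. We therefore measure degrees with a real class $L$ close to $H/\sqrt p$. A count of sections gives a divisor on $Y\times S$ which is very singular along the graph of $C\to S$. We cut it with a derivative of its equation, and use the nef cone of the Hilbert square of $S$ to show that one of the resulting surfaces is birational to $Y$. The count is modelled on the proof of Bogomolov's instability theorem. Differentiating an auxiliary divisor is a device from diophantine approximation, used geometrically in \cite{EKL95}.

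In \S\ref{S:gen} we recall the link between $\Phi_K$ and extensions of the canonical curve. In \S\ref{S:nef} we introduce $L$, and in \S\ref{S:ext} we prove the extension result. Theorem \ref{T:main} is deduced in \S\ref{S:surj}. Its sharpness and Theorem \ref{T:nodal} are the subject of \S\ref{S:nodes}. The ground field is $\bC$.

\section{Generalities on the Wahl map and extensions}\label{S:gen}

The Wahl map of a nonsingular projective curve $C$ is given locally by
\[
\Phi_K(u\,dz\wedge w\,dz)=(uw'-wu')\,dz^3 .
\]
Its surjectivity is an open condition on $\mathcal M_g$. An \emph{extension} of a canonical curve $C\subset\bP^{g-1}$ is a surface $X\subset\bP^g$, not a cone, of which $C$ is a hyperplane section. We will use the following result.

\begin{thm}[\cite{W97,ABS17}]\label{T:ABS}
A canonical curve of genus $g\ge11$ and Clifford index $\ge3$ has an extension if and only if its Wahl map is not surjective.
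\end{thm}

For $g\ge11$ the hypothesis on the Clifford index means that $C$ has no $g^1_4$. An extension $X$ is normal, and nonsingular along $C$ (see \cite{ABS17} for these facts). Let $Y\to X$ be its minimal resolution. Then $C\subset Y$, the sheaf $\cO_Y(C)$ is the pullback of $\cO_X(1)$, and
\[
\cO_C(C)=\omega_C,\qquad C^2=2g-2,\qquad K_Y\cdot C=0 .
\]
A rational map from $Y$ to a projective variety is defined outside a finite set, so it can be restricted to $C$.

\begin{lemma}\label{L:dominant}
With this notation, let $S$ be a K3 surface and $\nu:C\to S$ a morphism which is birational onto its image. If $\nu$ is the restriction of a rational map $\varphi:Y\dashrightarrow S$, then $\varphi$ is dominant and $Y$ is a K3 surface.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is not dominant. Then its image is $\nu(C)$. The map $\rho=\nu^{-1}\circ\varphi:Y\to C$ is a morphism because $g>0$, and it has $C$ as a section. A general fibre of $\rho$ is irreducible and has intersection number $1$ with $C$, so it maps birationally onto a line of $\bP^g$. Hence $Y$ is birationally ruled by $\rho$, we have $R^1\rho_*\cO_Y=0$, and $\mathcal E=\rho_*\cO_Y(C)$ sits in an exact sequence
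\[
0\longrightarrow\cO_C\longrightarrow\mathcal E\longrightarrow\omega_C\longrightarrow0 .
\]
The hyperplanes of $\bP^g$ cut the complete canonical series on $C$, so the coboundary $H^0(\omega_C)\to H^1(\cO_C)$ is zero. In other words the extension class, an element of $H^0(\omega_C^2)^\vee$, vanishes on the image of $\Sym^2H^0(\omega_C)$. By Noether's theorem it is zero. Thus $\mathcal E=\cO_C\oplus\omega_C$ has $g+1$ sections, and $X$ is the image of $\bP(\mathcal E)$ under the complete tautological system. This image is a cone, a contradiction.

So $\varphi$ is dominant, and the $2$-form of $S$ pulls back to a non-zero regular $2$-form on $Y$. Its divisor $K$ satisfies $K\cdot C=0$, hence it is exceptional for $Y\to X$. The resolution being minimal, $K\cdot E\ge0$ for all exceptional curves $E$. Then $K^2\ge0$, and $K=0$ by negative definiteness. Finally $g+1\le h^0(\cO_Y(C))=\chi(\cO_Y)+g-1$, so $Y$ is not abelian.
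\end{proof}

\section{A nef class on the square of $S$}\label{S:nef}

In \S\S\ref{S:nef}--\ref{S:surj}, $(S,H)$ is a polarized K3 surface of genus $p$ satisfying $(*)$. We put
\[
h=H^2=2p-2,\qquad L=\frac{\sqrt{4p+1}}{2p-2}\,H,\qquad v=L^2=2+\frac5h .
\]
Condition $(*)$ says that
\begin{equation}\label{E:mindeg}
L\cdot R\ge L\cdot H=\sqrt{4p+1}\quad\text{for every curve }R\subset S .
\end{equation}
Let $B$ be the blow-up of $S\times S$ along the diagonal, $\Lambda\subset B$ the exceptional divisor, and $L_1,L_2$ the pullbacks of $L$ from the two factors.

\begin{lemma}\label{L:nef}
The class $L_1+L_2-\Lambda$ is nef on $B$.
\end{lemma}

\begin{proof}
For the Beauville--Bogomolov form we have an orthogonal decomposition $\Pic(S^{[2]})=\Pic(S)\oplus\bZ\xi$ with $\xi^2=-2$. Under the double cover $B\to S^{[2]}$ the classes $L$ and $\xi$ pull back to $L_1+L_2$ and $\Lambda$. So it is enough to show that $H-s\xi$ is ample for $0<s<s_0:=h/\sqrt{2h+5}$. These classes have positive square, and they are ample for small $s$.

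The ample cone of $S^{[2]}$ is a connected component of the complement, in the positive cone, of the hyperplanes $\kappa^\perp$. Here $\kappa\in\Pic(S^{[2]})$ has square $-2$, or has square $-10$ and divisibility $2$ in $H^2(S^{[2]},\bZ)$. This is \cite[Theorem 5.1]{DM19}, which rests on work of Markman, Bayer--Macr\`\i, Bayer--Hassett--Tschinkel and Mongardi.

Suppose that such a $\kappa$ is orthogonal to $H-s\xi$ with $s>0$. Since $H^2(S,\bZ)$ is unimodular, after a change of sign there are $R\in\Pic(S)$ and an integer $k\ge0$ such that one of the following holds:
\begin{align*}
\kappa&=R-k\xi, & (2k)^2&=2R^2+4, & R\cdot H&=2ks;\\
\kappa&=2R-k\xi, & k^2&=2R^2+5, & R\cdot H&=ks .
\end{align*}
In both cases $R^2\ge-2$. Moreover $k>0$: in the first case because $H$ is ample, in the second by parity. By Riemann--Roch $R$ is effective, so $R\cdot H\ge h$. Using the Hodge index theorem we find
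\[
\frac1{s^2}\le\frac{2R^2+5}{(R\cdot H)^2}\le\frac2h+\frac5{h^2}=\frac1{s_0^2}.
\]
Thus no wall meets the segment $0<s<s_0$.
\end{proof}

\begin{cor}\label{C:nef}
\begin{enumerate}
\item[(a)] For every curve $R\subset S$ and every $x\in S$ we have $\mult_xR\le L\cdot R$.
\item[(b)] If $f:C\to S$ is a morphism from a nonsingular projective curve, every invertible quotient of $f^*\Omega^1_S$ has degree $\ge-2\deg f^*L$.
\item[(c)] If $c>2$ and $cL$ is a rational class, then $\Sym^jT_S\otimes\cO_S(jcL)$ is globally generated for $j$ sufficiently large and divisible.
\item[(d)] If the normalization $C$ of an integral curve $\Gamma\subset S$ has genus $g$ and admits a map of degree $k\ge2$ to $\bP^1$, then $g\le(k-1)(L\cdot\Gamma-1)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), restrict $L_1+L_2-\Lambda$ to the fibre $\mathrm{Bl}_xS$ of a projection $B\to S$. Restricting it to $\Lambda=\bP(\Omega^1_S)$ we see that $\cO(1)+2L$ is nef there, which gives (b). It follows that $\cO(1)+cL$ is ample for $c>2$, and this gives (c) because $T_S\cong\Omega^1_S$.

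For (d), write $C\times_{\bP^1}C=\Delta_C+Q$ as a divisor on $C\times C$. Then $Q$ has degree $k-1$ over each factor and $Q\cdot\Delta_C=2g+2k-2$. As $C\to\Gamma$ is birational, no component of $Q$ maps into the diagonal of $S$. So the normalization of $Q$ maps to $B$, and $\Lambda$ has degree at least $Q\cdot\Delta_C$ on it. The Lemma yields $2(k-1)L\cdot\Gamma\ge2g+2k-2$.
\end{proof}

For $\Gamma\in|H|$ a sharp form of (d) is proved in \cite{CK14}.

\section{The extension of maps to $S$}\label{S:ext}

The aim of this section is the following:

\begin{prop}\label{P:ext}
Assume $p\ge4900$. Let $C$ be a nonsingular irreducible curve on a nonsingular projective surface $Y$, and let $f:C\to S$ be a non-constant morphism. Put $n=C^2$ and $d=\deg f^*L$. If $n\ge68d$, then $f$ is the restriction of a rational map $Y\dashrightarrow S$ whose graph $\Sigma\subset Y\times S$ satisfies $\Sigma\cdot C\cdot L<n/2$.
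\end{prop}

Here and below, classes on $Y$ and on $S$ are tacitly pulled back to $Y\times S$. Note that $C$ is nef. Let $G\subset C\times S\subset Y\times S$ be the graph of $f$. For a subvariety $Z$ of $Y\times S$ let $\mu(Z)$ be its multiplicity along $G$, which is zero if $G\not\subset Z$, and extend $\mu$ to cycles by linearity. For a $2$-cycle $Z$ let $r(Z)$ be its degree over $Y$, and put
\[
\ell(Z)=\frac{Z\cdot C\cdot L}{n}.
\]
Both $r$ and $\ell$ are non-negative on effective cycles. The first lemma tells us how to recognize a graph.

\begin{lemma}\label{L:graph}
Let $\Sigma\subset Y\times S$ be an irreducible surface with $r(\Sigma)\ne1$. Then
\begin{equation}\label{E:key}
\mu(\Sigma)\le\tfrac12\,r(\Sigma)+\ell(\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $G\subset\Sigma$, and we write $\mu,r,\ell$ for the invariants of $\Sigma$. If $r=0$, then $\Sigma$ is a divisor in $C\times S$. Its fibre $\Sigma_y$ over a general $y\in C$ has multiplicity $\ge\mu$ at $f(y)$, and $\ell=L\cdot\Sigma_y$. So $\mu\le\ell$ by Corollary \ref{C:nef}(a).

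Let $r\ge2$. The field $\bC(\Sigma)$ has two distinct $\bC(Y)$-embeddings in its Galois closure. Hence there are a nonsingular projective surface $T$, a generically finite morphism $\pi:T\to Y$, of degree $N$ say, and two distinct morphisms
\[
u_i=(\pi,\varphi_i):T\longrightarrow\Sigma\subset Y\times S,\qquad i=1,2,
\]
each of degree $N/r$. After blowing up $T$ we may assume that $(\varphi_1,\varphi_2)$ lifts to a morphism $T\to B$. Since $\varphi_1\neq\varphi_2$, the pullback $\Lambda_T$ of $\Lambda$ is an effective divisor.

Let $D$ run over the prime divisors of $T$ with $\pi(D)=C$. Denote by $q_D$ the degree of $D\to C$, by $e_D$ the coefficient of $D$ in $\pi^*C$, and by $o_{i,D}$ the order along $D$ of the ideal $u_i^{-1}\I_G\cdot\cO_T$. The projection formula for multiplicities \cite[Example 4.3.6]{F98} gives
\[
\sum_Dq_De_D=N,\qquad\sum_Dq_D\,o_{i,D}=\frac Nr\,\mu .
\]
We have $o_{i,D}\le e_D$ because $G\subset C\times S$. Since $G\to Y$ is a closed immersion, $\varphi_1$ and $\varphi_2$ agree on the scheme $u_1^{-1}(G)\cap u_2^{-1}(G)$. Therefore the coefficient of $D$ in $\Lambda_T$ is at least
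\[
\min(o_{1,D},o_{2,D})\ge o_{1,D}+o_{2,D}-e_D .
\]
Now $\pi^*C$ is nef and $\pi^*C\cdot D=nq_D$. By Lemma \ref{L:nef} we obtain
\[
2\frac Nr\,n\ell=(\varphi_1^*L+\varphi_2^*L)\cdot\pi^*C\ \ge\ \Lambda_T\cdot\pi^*C\ \ge\ n\Big(2\frac Nr\,\mu-N\Big),
\]
which is \eqref{E:key}.
\end{proof}

We now pass from surfaces to divisors. As $S$ is regular, every divisor $W$ on $Y\times S$ is linearly equivalent to $A+R$ for unique classes $A\in\Pic(Y)$ and $R\in\Pic(S)$. We put
\[
t(W)=\frac{A\cdot C}{n},\qquad m(W)=\frac{R\cdot L}{v}.
\]

\begin{lemma}\label{L:upper}
Assume that $p\ge4900$ and that \eqref{E:key} holds for every irreducible surface in $Y\times S$. Then every effective divisor $W$ on $Y\times S$ satisfies
\[
\mu(W)\le1.022\,m(W)+2.001\,t(W).
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $W$ is prime. Write $k=\mu(W)$, $m=m(W)$, $t=t(W)$. The classes $A$ and $R$ are effective or zero, so $m,t\ge0$ and we may assume $k\ge1$. If $W$ does not dominate $Y$, then $W=C\times S$ and $k=t=1$.

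Suppose that $W$ dominates $Y$. Its general fibre is then a reduced curve of class $R$, and by \eqref{E:mindeg}
\begin{equation}\label{E:m}
m\ge\frac{2p-2}{\sqrt{4p+1}}>69 .
\end{equation}
Differentiating a local equation of $W$ in the directions of $S$ we get a section
\[
\theta\in H^0\big(W,\Omega^1_S\otimes\cO_W(W)\big).
\]
It is non-zero because the general fibre is reduced, and its local components lie in $\I_G^{k-1}\cO_W$. Take $c>2$ and $j$ as in Corollary \ref{C:nef}(c). Pairing $\theta^j$ with a general section of $\Sym^jT_S\otimes\cO_S(jcL)$ gives a non-zero section of $\cO_W(jW+jcL)$ which lies locally in $\I_G^{j(k-1)}\cO_W$. Its zero cycle $Z$ is an effective $2$-cycle of class $j(A+R)(A+R+cL)$.

The multiplicity of a proper intersection is at least the product of the multiplicities, and $R^2\le vm^2$ by the Hodge index theorem. Hence
\begin{align*}
\mu(Z)&\ge jk(k-1),\\
r(Z)&=jR\cdot(R+cL)\le jvm(m+c),\\
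\ell(Z)&=jt\,(2R+cL)\cdot L=jvt(2m+c).
\end{align*}
Apply \eqref{E:key} to the components of $Z$, divide by $j$ and let $c$ tend to $2$. We get
\[
k(k-1)\le\frac v2\,m(m+2)+2vt(m+1).
\]
Since $v>2$, this implies $(k-\frac12)^2\le\frac v2(m+1+2t)^2$. For $p\ge4900$ we have $\sqrt{v/2}<1.0002$, so
\[
k\le1.0002\,m+1.5002+2.0004\,t .
\]
We conclude by \eqref{E:m}, as $1.0002+1.5002/69<1.022$.
\end{proof}

On the other hand, very singular divisors exist. The reason is that $\cO_C(-C)$ is negative, so that most of the conditions for vanishing along $G$ are vacuous.

\begin{lemma}\label{L:lower}
There is an effective divisor $W$ on $Y\times S$ with $m(W)>0$ and
\[
t(W)\le\frac{6d}{n}\,m(W),\qquad\mu(W)\ge\frac65\,m(W).
\]
\end{lemma}

\begin{proof}
Let $m$ tend to infinity through the real numbers for which $mL$ is an integral multiple of $H$. Put
\[
t=\lfloor 6dm/n\rfloor,\qquad k=\lceil 6m/5\rceil,\qquad\mathcal M=\cO_{Y\times S}(tC+mL).
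\]
We must show that $H^0(\mathcal M\otimes\I_G^k)\ne0$ for large $m$. By Riemann--Roch and the K\"unneth formula, and since $v>2$,
\begin{equation}\label{E:sections}
h^0(\mathcal M)\ge\frac{nt^2}2\cdot\frac{vm^2}2+O(m^3)\ge18\,\frac{d^2m^4}{n}+O(m^3).
\end{equation}

We bound $h^0(\mathcal M/\I_G^k\mathcal M)$. On $G\cong C$ there is an exact sequence
\[
0\longrightarrow\cO_C(-C)\longrightarrow\I_G/\I_G^2\longrightarrow f^*\Omega^1_S\longrightarrow0 .
\]
So $\mathcal M/\I_G^k\mathcal M$ has a filtration with quotients
\[
\mathcal M_{|G}\otimes\cO_C(-iC)\otimes\Sym^lf^*\Omega^1_S,\qquad i,l\ge0,\quad i+l<k,
\]
and $\deg\mathcal M_{|G}=tn+md\le7dm$. The bundle $f^*\Omega^1_S$ has degree $0$. If it is semistable put $\gamma=0$. Otherwise it is an extension of line bundles of degrees $\gamma$ and $-\gamma$, with $0<\gamma\le2d$ by Corollary \ref{C:nef}(b). In both cases $\Sym^lf^*\Omega^1_S$ has a filtration with semistable quotients whose slopes, repeated according to rank, are $(l-2u)\gamma$ for $u=0,\dots,l$.

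A semistable bundle $F$ of slope $x$ has no sections if $x<0$. If $x\ge0$, subtracting $\lfloor x\rfloor+1$ points shows that it has at most $(x+1)\operatorname{rk}F$ independent sections. Consequently, for any $x$,
\[
\sum_{i\ge0}h^0\big(F\otimes\cO_C(-iC)\big)\le\Big(\frac{x^2}{2n}+O(|x|+1)\Big)\operatorname{rk}F .
\]
Since $\sum_u(l-2u)=0$ and $\sum_u(l-2u)^2=l(l+1)(l+2)/3$, we find
\begin{align*}
h^0(\mathcal M/\I_G^k\mathcal M)
&\le\frac1{2n}\sum_{l<k}\sum_{u=0}^l\big(tn+md+(l-2u)\gamma\big)^2+O(m^3)\\
&\le\frac1{2n}\Big(\frac{k^2}2(7dm)^2+\frac{k^4}{12}(2d)^2\Big)+O(m^3)\\
&=17.9856\,\frac{d^2m^4}{n}+O(m^3).
\end{align*}
For large $m$ this is smaller than the bound \eqref{E:sections}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ext}]
If \eqref{E:key} held for all irreducible surfaces, Lemmas \ref{L:upper} and \ref{L:lower} would give
\[
1.2\le1.022+12.006\,\frac dn\le1.022+\frac{12.006}{68}<1.199 .
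\]
So some irreducible surface $\Sigma$ violates \eqref{E:key}. It contains $G$, and $r(\Sigma)=1$ by Lemma \ref{L:graph}. Then $\Sigma\to Y$ is an isomorphism outside a finite subset of $Y$. Therefore $\Sigma$ is the graph of a rational map restricting to $f$, and $\mu(\Sigma)=1$. The failure of \eqref{E:key} now reads $\ell(\Sigma)<1/2$.
\end{proof}

\section{The surjectivity of $\Phi_K$}\label{S:surj}

We prove Theorem \ref{T:main} in a form which allows $\Gamma$ to lie in any linear system.

\begin{thm}\label{T:general}
Let $(S,H)$ be a polarized K3 surface of genus $p\ge4900$ satisfying $(*)$. Let $\Gamma\subset S$ be an integral curve, $\nu:C\to\Gamma$ its normalization, and $a=\Gamma\cdot H/H^2$. Assume that $C$ has genus $g\ge70a\sqrt p$.
\begin{enumerate}
\item[(i)] The Wahl map of $C$ is not surjective if and only if $C$ lies on a K3 surface $Y$ in such a way that $\nu$ is the restriction of a dominant rational map $Y\dashrightarrow S$.
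\item[(ii)] If moreover $2g-2\ge(a+1)^2$, the Wahl map of $C$ is surjective if and only if $\Gamma$ is singular.
\end{enumerate}
\end{thm}

The additional hypothesis in (ii) is automatic for $a\le130\sqrt p$.

\begin{proof}
If $C$ lies on a K3 surface, and in particular if $\Gamma$ is nonsingular, then $\Phi_K$ is not surjective \cite{W87,BM87}.

Conversely, suppose that $\Phi_K$ is not surjective. We have $a\ge1$ by $(*)$. Put $d=L\cdot\Gamma=a\sqrt{4p+1}$ and $n=2g-2$. Then
\[
n\ge140a\sqrt p-2\ge68d .
\]
By Corollary \ref{C:nef}(d) the curve $C$ has no $g^1_4$, so it has an extension by Theorem \ref{T:ABS}. Let $Y$ be the minimal resolution of this extension; on it $C^2=n$. By Proposition \ref{P:ext}, $\nu$ is the restriction of a rational map $\varphi:Y\dashrightarrow S$ whose graph satisfies $\Sigma\cdot C\cdot L<n/2$. By Lemma \ref{L:dominant}, $\varphi$ is dominant and $Y$ is a K3 surface. This proves (i).

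Assume now $n\ge(a+1)^2$. We show that $\varphi$ has no points of indeterminacy; similar numerical constraints appear in \cite{D09} for self-maps. Let $\sigma:\wt Y\to Y$ be a sequence of blow-ups such that $\psi=\varphi\circ\sigma$ is a morphism. Let $E_i$ be the total transforms of the exceptional curves, so that $E_i^2=-1$ and $E_i\cdot E_j=0$ for $i\neq j$. Write
\[
\psi^*H=\sigma^*M-h\sum b_iE_i,\qquad\wt C=\sigma^*C-\sum\varepsilon_iE_i,
\]
where $\wt C$ is the strict transform of $C$ and $\varepsilon_i\in\{0,1\}$. We have $hb_i=H\cdot\psi_*E_i$, so by $(*)$ either $b_i=0$ or $b_i\ge1$. The same alternative therefore holds for $\beta:=\sum\varepsilon_ib_i$.

From $\psi^*H\cdot\wt C=ah$ we get $M\cdot C=(a+\beta)h$. From $(\psi^*H)^2>0$ we get $M^2>h^2\sum b_i^2$. The Hodge index theorem then gives
\begin{equation}\label{E:hodge}
(a+\beta)^2>n\sum b_i^2\ge n\beta .
\end{equation}
On the other hand
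\[
(a+\beta)\sqrt{4p+1}=\sigma^*C\cdot\psi^*L=\Sigma\cdot C\cdot L<n/2 .
\]
If $\beta\ge1$, then $a+\beta$ lies in the interval $[a+1,n/2]$. The convex function $x^2-n(x-a)$ is $\le0$ at both endpoints, because $n\ge(a+1)^2\ge4a$. This contradicts \eqref{E:hodge}. So $\beta=0$, and \eqref{E:hodge} gives $\sum b_i^2<a^2/n<1$.

Thus all $b_i$ vanish, $\psi$ contracts all the $E_i$, and $\varphi$ is a morphism. The pullback of the $2$-form of $S$ vanishes nowhere on $Y$, so $\varphi$ is \'etale. As $S$ is simply connected, $\varphi$ is an isomorphism. Hence $\Gamma=\varphi(C)$ is nonsingular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
From $p\ge g\ge70\sqrt p$ we get $p\ge4900$. Apply Theorem \ref{T:general}(ii) with $a=1$.
\end{proof}

\section{Curves with many nodes}\label{S:nodes}

We first check that a bound of order $\sqrt p$ is needed in Theorem \ref{T:main}.

\begin{prop}\label{P:sharp}
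Let $(S,H)$ be a general primitively polarized K3 surface of genus $p\ge3$, and let $2\le g\le2\sqrt p-1$. Then $|H|$ contains a singular nodal curve of geometric genus $g$ whose normalization has non-surjective Wahl map.
\end{prop}

\begin{proof}
By \cite[Theorem 0.1]{CK14}, there is a nodal curve in $|H|$ with hyperelliptic normalization of genus $g$ if and only if $p-g\ge\alpha(g-\alpha-1)$, where $\alpha=\lfloor g/2\rfloor$. This inequality reads $p\ge\lfloor(g+1)^2/4\rfloor$, so it holds here. The curve is singular because $g<p$. The Wahl map of a hyperelliptic curve has rank $2g-3<5g-5$.
\end{proof}

To prove Theorem \ref{T:nodal} we raise the arithmetic genus of a curve by attaching a rational curve to it, as is done in \cite{K15}. For $g\ge40$ and $\delta\ge2g$ let $P_\delta$ be the lattice with basis $H_0,R$ and
\[
H_0^2=2g,\qquad H_0\cdot R=\delta,\qquad R^2=-2 .
\]
It is even of signature $(1,1)$, so there are K3 surfaces $S_0$ with $\Pic(S_0)=P_\delta$ \cite[Corollary 2.9]{M84}. Up to sign and reflections we may take $H_0$ nef. If $D=xH_0+yR$ is an irreducible curve with $y\ne0$, then
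\[
(D\cdot H_0)^2=2gD^2+y^2(\delta^2+4g)\ge\delta^2 .
\]
It follows that $(S_0,H_0)$ is a polarized K3 surface of genus $g+1$ satisfying $(*)$, and that $R$ is the class of a nonsingular rational curve. Moreover $H_0$ is very ample \cite{SD74}.

Let $\Gamma_0$ be the section of $S_0$ by a general tangent hyperplane. It is integral and has one node, so its normalization $C_0$ has genus $g$. By biduality the dual hypersurface of $S_0$ is not contained in the dual variety of $R$. Hence $\Gamma_0$ meets $R$ transversally at $\delta$ points.

\begin{lemma}\label{L:degen}
If $C_0$ has surjective Wahl map, then the conclusion of Theorem \ref{T:nodal} holds for $(g,\delta)$.
\end{lemma}

\begin{proof}
The class $H=H_0+R$ is ample and primitive, of genus $g+\delta$. The curve $\Gamma_0+R\in|H|$ has $\delta+1$ nodes. Mark all of them except one point of $\Gamma_0\cap R$. The normalization at the $\delta$ marked nodes is the connected curve obtained by attaching $R$ to $C_0$ at one point. So these nodes impose independent conditions on $|H|$, and $\Gamma_0+R$ deforms along every small deformation of $(S_0,H)$ with the marked nodes preserved (see \cite[\S1]{CK14}).

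On a nearby surface with Picard group $\bZ H$ the deformed curve is integral, so the unmarked node is smoothed. We obtain a $\delta$-nodal curve whose normalization is a smoothing of $C_0\cup R$. This normalization is close to $C_0$ in $\mathcal M_g$, hence has surjective Wahl map. The set of polarized surfaces containing such a curve is therefore Zariski dense in the irreducible moduli space. Being constructible, it contains a dense open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nodal}]
Let $g\ge14700$. If $\delta\le2g$, then $70\sqrt{g+\delta}\le70\sqrt{3g}\le g$. A general $(S,H)$ contains $\delta$-nodal curves in $|H|$ \cite{MM83,C99}, and Theorem \ref{T:main} applies to all of them. If $\delta>2g$, then Theorem \ref{T:main} applies to $\Gamma_0\subset S_0$, and we conclude by Lemma \ref{L:degen}.

Now fix one of the remaining values of $g$. By \cite[Theorem 1]{S18} there is a dense open subset $U$ of the moduli space of primitively polarized K3 surfaces of genus $g+1$ over which the normalization of a $1$-nodal hyperplane section has surjective Wahl map. The pairs $(S_0,H_0)$ with Picard lattice $P_\delta$ are the very general points of a divisor in this moduli space. These divisors have no common components, because $P_\delta$ has discriminant $-(\delta^2+4g)$. So only finitely many of them are disjoint from $U$. For all other $\delta\ge2g$ we can choose $(S_0,H_0)\in U$ and apply Lemma \ref{L:degen}.
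\end{proof}

\end{document}
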